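# Griffiths-McCoy singularities at the multicritical point of the transverse field Ising model on the randomly diluted square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the site-diluted transverse field Ising model in two dimensions is studied by rigorous methods. At the multicritical point, the distribution of the local susceptibility is proved to decay only as a power of its logarithm, so the dynamical exponent $z$ is infinite there. On the adjoining field-driven phase boundary, and in the paramagnetic phase next to it, $z\ge (p-p_c)^{-a}$ for some $a>0$ and all $p$ close to $p_c$. The main tool is a new correlation inequality: the zero-frequency susceptibility between two spins grows at least linearly with the couplings across any cut separating them.

**Keywords:** quantum phase transition; Griffiths-McCoy singularities; multicritical point; dynamical exponent; correlation inequality

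## 1. Introduction

The order of a diluted Ising ferromagnet at zero temperature can be destroyed by lowering the concentration $p$ or by raising the transverse field $\Gamma$. Harris [1] observed that an infinite cluster contains a chain and therefore orders in a weak field. The phase boundary thus has a vertical part at the percolation threshold $p_c$. It ends at a multicritical point $(p_c,\Gamma_M)$, where a field-driven line $\Gamma_c(p)$ begins.

Rare, strongly coupled regions produce Griffiths-McCoy singularities [2] in the paramagnetic phase. The probability that the local susceptibility exceeds $t$ then behaves as $t^{-2/z}$. Senthil and Sachdev [3] predicted that $z$ diverges on the vertical boundary, and Ikegami, Miyashita and Rieger [4] confirmed this by simulations for $\Gamma<\Gamma_M$. The argument treats a percolation cluster as one large spin, whose tunnelling time is exponential in its volume. At and above $\Gamma_M$ this picture has no justification, because the clusters need not be ordered.

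Later work on that regime has been numerical. The infinite-randomness picture of random quantum magnets [5] was extended to the multicritical point by Kovács [6], who applied the strong-disorder renormalization group to a model with additional random couplings. For pure dilution there are series expansions [7] and the simulations of Krämer, Hörmann and Schmidt [8]. The latter find $\Gamma_M\simeq1.81$ and signs of activated scaling, but leave open whether the multicritical point is an infinite-disorder fixed point. Rigorous multiscale methods [9] apply deep in the paramagnetic phase.

In this paper we prove that $z$ is infinite at the multicritical point itself, for the model of [4]. We also prove that $z$ diverges at least as a power along the field-driven line as $p\downarrow p_c$. No assumption is made on the order within clusters. Instead, a new inequality shows that every bottleneck of a critical cluster has a definite effect on the susceptibility. The fluctuations of many bottlenecks then add up to stretched-exponential time scales.

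## 2. Model and Method

Sites of $\mathbb Z^2$ are occupied ($\varepsilon_i=1$) independently with probability $p$, and

$$H=-\sum_{\langle i,j\rangle}\varepsilon_i\varepsilon_j\sigma^z_i\sigma^z_j-\Gamma\sum_i\varepsilon_i\sigma^x_i . \tag{1}$$

We write $\sigma_i=\sigma_i^z$. For the ground state on the occupied sites of a finite set $D$, let

$$G^D_{xy}(t)=\langle\sigma_x(0)\sigma_y(t)\rangle,\qquad \chi^D_{xy}=\int_{-\infty}^{\infty}G^D_{xy}(t)\,dt ,$$

where $t$ is imaginary time. Both vanish if $x$ or $y$ is vacant. The matrix $\chi^D$ is positive semidefinite, so its largest entry is diagonal. We set $\chi_{local}=\sup_D\chi^D_{00}$, and denote by $m^{(u)}_w$ the magnetization at $w$ when the spin $u$ is frozen to $+1$.

Distances are in the maximum norm, $\Lambda_L(x)$ is the box of radius $L$ about $x$, and $\Lambda_L=\Lambda_L(0)$. The critical field $\Gamma_c(p)$ is the supremum of the fields at which the spontaneous magnetization, defined with plus boundary conditions, is nonzero with positive probability. It is nondecreasing in $p$, and $\Gamma_M=\lim_{p\downarrow p_c}\Gamma_c(p)$. The positive constants $c,C$ may change from line to line and are uniform for $1/2\le\Gamma\le5$.

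The Suzuki-Trotter decomposition transfers the classical ferromagnetic inequalities to this model (see [10]). By Griffiths' inequalities, correlations increase with the couplings and with $D$, decrease with the transverse fields, and satisfy

$$G_{xy}(t+t')\ge G_{xu}(t)G_{uy}(t'). \tag{2}$$

In particular $\chi_{xy}\ge c\chi_{uy}$ if $x$ and $u$ are occupied neighbors. Lebowitz's inequality [11] gives $\partial\chi_{xy}/\partial J_{ab}\le\chi_{xa}\chi_{by}+\chi_{xb}\chi_{ay}$, where $J_{ab}$ is the coupling on the bond $ab$. The Simon-Lieb inequalities [11] give, for $x\in A\subset D$, $y\notin A$ and $t,t'\ge0$,

$$\chi^D_{xy}\le\sum_{a\in A,\ b\in D\setminus A,\ a\sim b}\chi^A_{xa}\chi^D_{by},\qquad G_{xy}(t+t')\le\sum_uG_{xu}(t)G_{uy}(t'). \tag{3}$$

The second holds for all $x,y$. The first also holds with $\chi^D_{\cdot\,y}$ replaced by the magnetization induced by frozen spins outside $A$. Taking $A=\{x\}$ shows that $\Gamma_c\le4$. Comparison with the chain [1,12] shows that $\Gamma_c(p)\ge1$ for $p>p_c$.

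Finally, we use the reflection inequality of Messager, Miracle-Solé and Hegerfeldt [13] in the time direction. In nonnegative static longitudinal fields,

$$\langle\sigma_a(s)\sigma_b(0)\sigma_y(t)\rangle\ge\langle\sigma_a(-s)\sigma_b(0)\sigma_y(t)\rangle\qquad(s,t>0). \tag{4}$$

The new observation is that (4) fixes the sign of the energy current across a cut.

**Theorem 1 (cut inequality).** *Consider a transverse field Ising model on any finite graph, with couplings $J_e\ge0$ and fields $\Gamma_i>0$. Let $x\in A$, and let $H_A$ be the sum of the terms of $H$ acting only on $A$.*

*(a) If $H_A$ is multiplied by $\lambda>0$, then $\lambda\chi_{xy}$ is nonincreasing in $\lambda$, for every $y$.*

*(b) If $y\notin A$, and $\partial A$ is the set of bonds leaving $A$, then*

$$\sum_{e\in\partial A}J_e\frac{\partial\chi_{xy}}{\partial J_e}\ge\chi_{xy}. \tag{5}$$

*Proof.* It suffices to treat the derivative at $\lambda=1$. Add $-h\sigma_x$, with $h>0$, to both $H$ and $H_A$. Let $K=H-E_0$, where $E_0$ is the ground state energy. The ground state is unique, and first-order perturbation theory gives

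$$\partial_\lambda\langle\sigma_y\rangle=-2\int_0^\infty q(t)\,dt,\qquad q(t)=\langle H_Ae^{-tK}\sigma_y\rangle-\langle H_A\rangle\langle\sigma_y\rangle .$$

Only the bonds of $\partial A$ contribute to $[K,H_A]$, and $[\sigma_a,H_A]=[\sigma_a,K]$ for $a\in A$. Hence

$$q'(t)=\langle[K,H_A]e^{-tK}\sigma_y\rangle=-\sum_{a\in A,\,b\notin A}J_{ab}\,\langle\sigma_b[\sigma_a,K]e^{-tK}\sigma_y\rangle .$$

The last expectation is the derivative at $s=0$ of $\langle\sigma_a(s)\sigma_b(0)\sigma_y(t)\rangle$. The two one-sided derivatives agree because $[\sigma_a,K]$ commutes with $\sigma_b$. By (4) this derivative is nonnegative. So $q$ decreases to its limit $0$, which gives $q\ge0$ and $\partial_\lambda\langle\sigma_y\rangle\le0$.

Now $\langle\sigma_y\rangle=\lambda h\chi_{xy}+O(h^2)$ is analytic in $(\lambda,h)$. Dividing by $h$ and letting $h\downarrow0$ proves (a).

For (b), multiply $H_A$ by $\lambda$, $H_{A^c}$ by $\mu$, and the couplings on $\partial A$ by $u$. Part (a), applied once to $x\in A$ and once to $y\in A^c$, gives $\partial_\lambda\chi_{xy}\le-\chi_{xy}$ and $\partial_\mu\chi_{xy}\le-\chi_{xy}$ at $\lambda=\mu=u=1$. Since $\chi_{xy}$ is homogeneous of degree $-1$ in $H$,

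$$(\partial_\lambda+\partial_\mu+\partial_u)\chi_{xy}=-\chi_{xy}.$$

Therefore $\partial_u\chi_{xy}\ge\chi_{xy}$. ∎

The inequality is sharp. For the two ends of an open chain, the free-fermion solution gives $\chi_{xy}=\prod J_e/\prod\Gamma_i$, and (5) is an equality at every bond.

We need two consequences. By (5), $\chi_{xy}/u$ is nondecreasing in $u$. Comparing with $u\to0$ gives a converse to (3):

$$\chi^D_{xy}\ge\sum_{a\in A,\ b\in D\setminus A,\ a\sim b}\chi^A_{xa}\chi^{D\setminus A}_{by}. \tag{6}$$

The second consequence is the bound

$$\chi^D_{uu}\le\exp\Big(C\sum_{w\in D}m_w^{(u)}\Big)\le e^{C|D|}. \tag{7}$$

To prove it, let $\Psi_\pm$ be the positive normalized ground states of the other spins when $u$ is frozen to $\pm1$. As $\Gamma_u\to0$, the two lowest levels split by $2\Gamma_u\langle\Psi_+|\Psi_-\rangle$ to first order. Theorem 1(a) with $A=\{u\}$ therefore gives $\Gamma\chi_{uu}\le1/\langle\Psi_+|\Psi_-\rangle$.

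By the Feynman-Kac formula over unit time, flipping one spin changes $\Psi_\pm$ by at most a factor $e^8\coth\Gamma$. Thus $\Phi=\ln(\Psi_+/\Psi_-)$ changes by at most $C$ under one flip. It is also odd under the global flip. Writing $E_\pm$ for expectation under $\Psi_\pm^2$, Jensen's inequality gives

$$-\ln\langle\Psi_+|\Psi_-\rangle\le E_+\Phi=\tfrac12(E_+\Phi-E_-\Phi).$$

By the FKG inequality the two measures have a monotone coupling. In it, the expected number of differing spins is $\sum_{w\ne u}m_w^{(u)}$. This proves (7).

Dilution cannot strengthen a given bond, but it can add a site nearby. The next lemma compares the two effects, in the spirit of [14].

**Lemma 1.** *On a finite subgraph of $\mathbb Z^2$ with couplings in $[1/2,1]$, let $e,f$ be bonds at graph distance at most $2$. If neither $x$ nor $y$ is an end of $e$, then $\partial\chi_{xy}/\partial J_e\le C\,\partial\chi_{xy}/\partial J_f$.*

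*Proof.* We use the random-cluster representation [10] on a long time interval. Bridges occur on bonds at rate $2J_e$, breaks occur on world lines at rate $\Gamma$, and each cluster has weight $2$. The FKG inequality holds, also after conditioning on part of the configuration. The conditional rates of bridges and breaks are bounded above and below.

Let $\mathcal E$ be the event that $(x,t)$ is connected to $(y,t')$, and put $\mathcal C(g)=\mathrm{Cov}(1_{\mathcal E},g)$. For a bond $ab$ and an interval $I$, let

$$w_{ab}(I)=\int_I\langle\sigma_x(t)\sigma_y(t');\sigma_a(s)\sigma_b(s)\rangle\,ds ,$$

where the semicolon denotes covariance.

Over the times $[0,1]$, consider the segments belonging to the two ends of $e$ and to the bonds touching them. There are at most nine. Call a site segment open if it has no break, and a bond segment open if it has a bridge. Let $M$ be the event that none is open, and let

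$$\Delta=P(\mathcal E\mid\text{configuration on the segments})-P(\mathcal E\mid M)\ge0 .$$

Condition on the bond segments other than that of $e$. Then $\Delta$ is largest when the remaining three segments are open, which has probability at least $c$. The number $n_e$ of bridges on the segment of $e$ has conditional mean at most $C$. Hence

$$J_ew_e([0,1])=\mathcal C(n_e)\le E[n_e\Delta]\le C\,E\Delta=C\,\frac{\mathcal C(1_{M^c})}{P(M)}\le C\sum_o\mathcal C(1_{o\text{ open}}). \tag{8}$$

The sum is over the segments. The last step uses FKG, since $\sum_o1_{o\text{ open}}-1_{M^c}$ is increasing.

Fix a segment $o$, and let $v$ be its site nearest to $f$. Write $f=ab$, with $a$ the end nearer to $v$, and choose a shortest path from $v$ to $a$. Two disjoint space-time routes lead from the two sides of $o$ to $a\times[3,4]$ and $b\times[3,4]$. One goes up along $v$ and follows the path during $[2,3]$. The other goes down, follows the path and $f$ during $[-2,-1]$, and then goes up along $b$. If $o$ lies on $f$, the routes are simply the lines $a$ and $b$.

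Condition on $o$ and on everything outside a fixed neighborhood of the routes. With probability at least $c$, each route is connected and is isolated from everything except $o$. In that case the routes are joined exactly when $o$ is open.

Let $g$ be the measure of the set of $s\in[3,4]$ for which $(a,s)$ is connected to $(b,s)$. It follows that the conditional expectation of $g$, minus $c1_{o\text{ open}}$, is increasing. By FKG,

$$c\,\mathcal C(1_{o\text{ open}})\le\mathcal C(g)\le w_f([3,4]).$$

Insert this in (8), let the time interval become infinite, and integrate over $t$ and $t'$. ∎

## 3. Quantum Griffiths phase

Following [4], we consider the integrated distribution $F(t)=P_p(\chi_{local}\ge t)$. We define $z$ by

$$\frac2z=\limsup_{t\to\infty}\frac{-\ln F(t)}{\ln t},$$

so that a lower bound on $z$ controls the tail at all large $t$.

**Theorem 2.** *There are constants $\psi>0$ and $C$ with the following property. For every sufficiently large $L$ there is $\delta_L>0$ such that*

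$$F\big(e^{nL^\psi}\big)\ge L^{-Cn}\qquad(n=1,2,\dots) \tag{9}$$

*whenever $|p-p_c|\le L^{-2}$ and $0<\Gamma\le\Gamma_c(p_c+L^{-2})+\delta_L$.*

At $p=p_c$ and $\Gamma\le\Gamma_M$, every large $L$ is allowed. Taking $n=1$ gives the lower bound in

$$(\ln t)^{-C}\le F(t)\le(\ln t)^{-c}\qquad(t\text{ large}). \tag{10}$$

The upper bound follows from (7) and the power-law upper bound on the size distribution of a critical cluster. In particular, $z=\infty$ at the multicritical point.

For $p\ne p_c$ close to $p_c$, take $L=\lfloor|p-p_c|^{-1/2}\rfloor$ and let $n\to\infty$. This gives

$$z(p,\Gamma)\ge|p-p_c|^{-\psi/3}. \tag{11}$$

For $p<p_c$, (11) holds for all $\Gamma\le\Gamma_M$. For $p>p_c$, it holds at $\Gamma_c(p)$ and on an interval of paramagnetic fields above it.

The proof has two parts. Lemmas 2 and 3 show that long connections which are not too weak occur with at least polynomially small probability, uniformly up to the phase boundary. Lemma 4 supplies many bottlenecks at which such a connection can be amplified.

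We begin with a finite-size criterion, proved by a multiscale argument of the kind used in [9]. Let

$$\phi_L(x)=\sum_{a\in\Lambda_L(x),\ b\notin\Lambda_L(x),\ a\sim b}\chi_{xa}^{\Lambda_L(x)},$$

and call $x$ *$L$-bad* if $\phi_L(x)>1/e$.

**Lemma 2.** *There is a constant $L_0$ such that, if $1/2\le\Gamma<\Gamma_c(p)$ and $L\ge L_0$, then $P_p(0\text{ is }L\text{-bad})>L^{-16}$.*

*Proof.* Suppose that the probability is at most $L^{-16}$. We show that the corresponding bound holds for $L'=L^4$.

The probability that $\Lambda_{L'}$ contains nine $L$-bad sites at mutual distances greater than $2L$ is at most $(9L^8L^{-16})^9\le L'^{-16}$. Otherwise the set $U$ of its $L$-bad sites is covered by eight boxes of radius $2L$. Iterating (3) in $\Lambda_{L'}$ then gives

$$m_w^{(u)}\le e^{-j},\qquad\chi_{wu}\le e^{-j}\max_v\chi_{vv},\qquad j=\Big\lfloor\frac{\mathrm{dist}(w,U\cup\{u\})}{L+1}\Big\rfloor .$$

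The first bound and (7) imply $\max_v\chi_{vv}\le e^{CL^2}$.

Choose a smaller box about the origin whose boundary is at distance at least $L'/30$ from $U$ and from the boundary of $\Lambda_{L'}$. Apply (3) with this box as $A$. For $a$ on the boundary of $\Lambda_{L'}$ we obtain $\chi_{0a}\le CL'e^{CL^2-cL^3}$. So the origin is not $L'$-bad.

By induction, the bound $L^{-16}$ holds along a sequence $L\to\infty$. Along it, $\Lambda_{L^2}$ contains no $L$-bad site with probability tending to one. In that event (3) bounds the magnetization at the origin by $e^{-L/2}$. This contradicts $\Gamma<\Gamma_c(p)$. ∎

To join regions by (6), we need connections whose ends lie on opposite sides of a rectangle. Fix $\gamma\in(0,1)$, to be chosen below, and put $\ell_0=L^{\gamma/3}$. A pair $x,y\in\Lambda_L$ is a *link* if, for one of the coordinates $i$,

$$\ell=y_i-x_i\ge\ell_0\quad\text{and}\quad\chi^R_{xy}\ge e^{-\ell^\gamma},\qquad R=\{w\in\Lambda_L:\ x_i\le w_i\le y_i\}.$$

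**Lemma 3.** *For large $L$, if the origin is $L$-bad, then $\Lambda_L$ contains a link.*

*Proof.* Suppose that there is no link. Choose a set $D$ of occupied sites of $\Lambda_L$, and $u\in D$, to maximize $\chi^D_{uu}e^{-|D|/L^2}$. Then $X=\chi^D_{uu}$ is the largest entry of $\chi^D$, and all entries of $\chi^{\Lambda_L}$ are at most $e^9X$. Also $c\le X\le e^{CL^2}$.

For $v\in D\setminus\{u\}$, maximality, Lebowitz's inequality and (2) give

$$\frac X{2L^2}\le\chi^D_{uu}-\chi_{uu}^{D\setminus\{v\}}\le2\sum_{a\sim v}\chi^D_{ua}\chi^D_{uv}\le C(\chi^D_{uv})^2 .$$

Thus $\chi^D_{uv}\ge c\sqrt X/L$ for every $v\in D$.

Let $T_0=e|D|^2X$. There is a positive time $t_0\le T_0$ at which $\sum_{v,w}G^D_{vw}(t_0)\le1/e$. The second inequality in (3) then yields $G^D_{vw}(t)\le e^{1-|t|/T_0}$. Hence, for $x\in D$, at least half of $\chi^D_{xu}$ comes from times $|t|\le T=L^3T_0$. Integrating (2) over $|t|\le T$ and all $t'$ gives

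$$\chi^D_{xy}\ge\frac{\chi^D_{xu}\chi^D_{uy}}{4T}\ge cL^{-9}\qquad\text{for all }x,y\in D .$$

If $D$ had extent at least $\ell_0$ in either direction, two of its extreme sites would form a link. Therefore $|D|\le(\ell_0+1)^2$, and (7) gives $X\le e^{C\ell_0^2}$.

Let $a$ be a boundary site of $\Lambda_L$, say with $a_1=L$. Apply (3) from $a$, with $A=\{w\in\Lambda_L:w_1\ge1\}$. Since there is no link,

$$\chi^{\Lambda_L}_{a0}\le CL\exp\big(-(L-1)^\gamma+CL^{2\gamma/3}\big).$$

So the origin is not $L$-bad. ∎

We turn to the geometry at $p_c$. Occupied paths use nearest-neighbor steps, while $*$-paths may also use diagonal steps. An arm is an occupied path (O) or a vacant $*$-path (V) crossing an annulus.

We use the Russo-Seymour-Welsh (RSW) estimates and the universal five-arm bound [15]. For radii $\rho<\rho'$, five disjoint arms in cyclic order OOVOV, or VVOVO, have probability at most $C(\rho/\rho')^2$. By Reimer's inequality and RSW, six arms in order VOOVOO then have probability at most $C(\rho/\rho')^{2+2\kappa}$ for some $\kappa>0$.

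A *block* is a $3\times3$ square, consisting of a center and a rim. An *$(N,k)$-barrier* around $x$ consists of a set $W$ of vacant sites and $N$ families of at most $k$ blocks each, such that:

- every site of $W$ has a $*$-neighbor in $W$;
- all blocks are disjoint from each other and from $W$;
- the union of $W$ with any one family contains a closed $*$-walk winding around $x$.

**Lemma 4.** *There is $\alpha\in(0,1)$ with the following property. For every $\epsilon>0$ there is $k$ such that, at $p_c$ and for large $r$, the annulus $\Lambda_{4r}\setminus\Lambda_r$ contains an $(\lfloor r^\alpha\rfloor,k)$-barrier around $0$ with probability at least $1-\epsilon$.*

*Proof.* Call a closed $*$-walk with nonzero winding number about $0$ a *loop*, and call its visits to occupied sites *defects*. By RSW and the van den Berg-Kesten inequality, $\Lambda_{3r}\setminus\Lambda_{2r}$ has more than $k$ disjoint occupied arms with probability at most $\epsilon/2$, if $k$ is large. Otherwise, by Menger's theorem and duality, it contains a loop with at most $k$ defects.

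*Moving a defect.* We claim that there is $\theta\in(0,1)$, independent of $k$, with the following property. Suppose that $\rho\ge10$, $\rho S=o(r)$ and $r\le\rho S^{1+\theta}$. Then, with probability tending to one, the following holds simultaneously for all loops within distance $r/2$ of $\Lambda_{3r}\setminus\Lambda_{2r}$ with at most $k$ defects, and all sets $Y$ with $|Y|\le S^\theta$. Any defect $v$ can be removed, or moved to distance greater than $\rho$ from $Y$. The loop changes only inside $\Lambda_{\rho S}(v)$ and gains no further defect.

To see this, fix a large $B$, and put $n=\lfloor\log_BS\rfloor$, $\rho_j=\rho B^{n-j}$ and $v_0=v$. At step $j=0,\dots,n-1$, consider the annulus $3\rho_{j+1}\le|w-v_j|\le\rho_j/2$. If it contains another defect, set $v_{j+1}=v_j$. This happens at most $k$ times, because that defect lies outside all later annuli.

Otherwise, following the loop in both directions from $v_j$ to the outer boundary gives two vacant crossings of the annulus. There are three cases.

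1. The crossings are joined in the annulus by a vacant $*$-path. This shortcut removes the defect, and we stop.
2. They are joined by a $*$-path with exactly one occupied site $v'$. We may either keep $v_j$ or take the shortcut through $v'$. The boxes of radius $\rho_{j+1}$ about these two sites are disjoint and lie in $\Lambda_{\rho_j}(v_j)$. Choose as $v_{j+1}$ a site whose box has the smaller number of points of $Y$.
3. They are not so joined. By Menger's theorem and duality, each of the two sectors between them contains two disjoint occupied arms. So there are six arms VOOVOO. Set $v_{j+1}=v_j$.

Shortcuts preserve the winding number. Each occurrence of case 2 at least halves the number of points of $Y$ in the current box. The procedure can therefore fail only if case 3 occurs at least $n-k-\theta\log_2S$ times.

In that event, take a point of a fixed grid of mesh $\lfloor\rho\rfloor$ within distance $\rho$ of $v_n$. For each step of type 3, this point has six arms between the radii $5\rho_{j+1}$ and $\rho_j/3$. These annuli are disjoint, and each such event has probability at most $B^{-2-\kappa}$ when $B$ is large. The failure probability is thus at most

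$$CS^{2+2\theta}\,2^n\,B^{-(2+\kappa)(n-k-\theta\log_2S)}.$$

This tends to zero if first $B$ is chosen large and then $\theta$ small. The claim follows.

*Separating the defects.* Let $\eta=\theta/6$, $\alpha=\eta\theta/2$ and $\rho_*=r^{1-\eta}$. Take $\lfloor r^\alpha\rfloor$ copies of the initial loop. Move their defects one at a time, with $\rho=\rho_*$ and $S=r^\eta/\ln r$, taking for $Y$ the current positions of all other defects of all copies. Afterwards, all remaining defects are more than $\rho_*$ apart.

Next let $Y$ be the set of sites of $\Lambda_{4r}$ that have five arms VVOVO between the radii $10$ and $\rho_*/10$. Its expected size is at most $Cr^{2\eta}$, so $|Y|\le r^{3\eta}$ with probability tending to one. Move every defect once more, with $\rho=10$ and $S=\rho_*/100$. The claim applies because $(1-\eta)(1+\theta)>1$ and $3\eta<(1-\eta)\theta$. The defects now lie outside $Y$ and are more than $\rho_*/2$ apart.

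Replace each loop by a self-avoiding subloop. Remove a defect $v$ whenever its two vacant arms are joined by a vacant $*$-path in $\Lambda_{\rho_*/10}(v)$. Repeat these two operations until neither changes anything. By duality, each remaining defect $v$ then lies on an occupied path that crosses this box and separates its two vacant arms.

No other loop can meet the block centered at $v$. Such a loop has no defect nearby, so it would supply two vacant arms on one side of the occupied path. Together with the vacant arm on the other side, this would put $v$ in $Y$.

Take as families the blocks centered at the defects of each loop. Take as $W$ the sites of all loops that lie outside the blocks. Any $*$-isolated site of $W$ can be discarded, since there a loop only steps out of a block and back into it. This is the required barrier. ∎

*Proof of Theorem 2.* Put $\gamma=\alpha/5$, $\psi=\gamma^2/3$ and $p'=p_c+L^{-2}$. First let $1/2\le\Gamma<\Gamma_c(p')$.

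On a set of $O(L^2)$ sites, changing $p$ by $L^{-2}$ changes every probability by at most a constant factor. By Lemmas 2 and 3 there is therefore a fixed pair $x,y$, say in direction $1$, such that

$$P_{p_c}\big(\chi^R_{xy}\ge e^{-\ell^\gamma}\big)\ge cL^{-20},\qquad\ell=y_1-x_1\ge L^{\gamma/3}. \tag{12}$$

Apply Lemma 4 around $x$, with $r$ running over the powers of $4$ between $\sqrt\ell$ and $\ell/8$. These are at least $c\ln L$ independent trials. Choose $\epsilon$ small, which fixes $k$. Then, outside an event of probability $L^{-21}$, the set $\Lambda_{\ell/2}(x)\setminus\Lambda_{\sqrt\ell}(x)$ contains an $(N,k)$-barrier with $N=\lfloor\ell^{\alpha/2}\rfloor$.

On the event in (12) no family can be empty. We select the first barrier with nonempty families in a fixed enumeration. Call a family *ready* if all its rims are occupied.

Given the selected barrier, the sites outside $W$ are conditioned only on an increasing event, namely that all earlier candidates fail. By FKG they dominate independent percolation. Moreover, a center with an occupied rim cannot belong to the set $W$ of any barrier. Its state therefore does not affect the selection. Given the barrier and all other sites, the centers of the ready families are thus independently occupied with probability $p_c$.

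We now modify the configuration $\omega$. Each ready family whose centers are all vacant is *switched*, independently with probability $N^{-1/2}$, by occupying all its centers. Call the result $\omega'$, with $\omega'=\omega$ if there is no barrier.

The conditional density of the law of $\omega'$ relative to that of $\omega$ is $\prod_i(1+N^{-1/2}\zeta_i)$. Here $i$ runs over the ready families, and the $\zeta_i$ are independent, bounded and of mean zero. This density has a bounded second moment. By the Cauchy-Schwarz inequality, every event $\mathcal A$ satisfies

$$P(\omega\in\mathcal A)\ge c\,P(\omega'\in\mathcal A)^2 . \tag{13}$$

This is the same low cost of a small change in the disorder that underlies the bound of Chayes, Chayes, Fisher and Spencer [16]. Given the barrier, the number of switches dominates a binomial variable with parameters $N$ and $cN^{-1/2}$. It is therefore at least $c\sqrt N$, except with probability $e^{-c\sqrt N}$.

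Let $D$ be the union of $R$ and those blocks of ready families that meet $R$. We show that each switch multiplies $\chi^D_{xy}$ by at least $1+c$, whatever the states of the other families. Give the bonds at the new centers a strength $u\in[1/2,1]$. Every occupied path from $x$ to $y$ enters a block of the family. Theorem 1(b) and Lemma 1 then give

$$\chi^D_{xy}\le\sum_{e\text{ entering these blocks}}\frac{\partial\chi^D_{xy}}{\partial J_e}\le C\,\frac{\partial\chi^D_{xy}}{\partial u}.$$

Integrating over $[1/2,1]$ gives the factor $1+c$, because the value at $u=1/2$ is at least the value with vacant centers.

Let $R^+$ be $R$ enlarged by two sites on each side, so that $D\subset R^+$. With probability at least $cL^{-20}$ we have

$$\ln\chi_{xy}^{R^+}(\omega')\ge c\ell^{\alpha/4}-\ell^\gamma\ge3L^\psi .$$

By (13), the event $\ln\chi^{R^+}_{xy}(\omega)\ge3L^\psi$ has probability at least $cL^{-40}$. The points $x'=x-(2,0)$ and $y'=y+(2,0)$ lie on opposite sides of $R^+$. Requiring the four sites leading to them to be occupied, and using FKG and (2), we obtain

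$$P_{p_c}\big(\chi^{R^+}_{x'y'}\ge e^{2L^\psi}\big)\ge cL^{-40}. \tag{14}$$

For fixed $L$ only finitely many susceptibilities occur here, and each is continuous in $\Gamma$. Choose $\delta_L<1/2$ so that changing $\Gamma\in[1/2,5]$ by $2\delta_L$ changes each of them by at most a factor $2$. Apply (14) at $\Gamma_c(p')-\delta_L$ and use monotonicity in $\Gamma$. For all $p$ and $\Gamma$ in the theorem, it follows that $\chi^{R^+}_{x'y'}\ge e^{L^\psi}$ with probability at least $cL^{-40}$.

Finally, place $n$ translates of $R^+$ from left to right, with each copy of $y'$ adjacent to the next copy of $x'$. They are disjoint and hence independent. By (6), the susceptibility between the two outer ends is at least $e^{nL^\psi}$ with probability at least $(cL^{-40})^n$. One of these two ends then has a local susceptibility at least as large. Translation invariance gives (9). ∎

## 4. Discussion and Summary

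The infinite dynamical exponent found in [3,4] for $\Gamma<\Gamma_M$ has been proved to persist at the multicritical point, with the logarithmic tail (10). By (11), $z$ is unbounded along the field-driven line, so no single finite exponent can describe that line. For $p$ slightly above $p_c$ we have $z>2$ on an interval of fields above $\Gamma_c(p)$. The mean local susceptibility therefore diverges before the field-driven transition is reached.

Two questions remain open. The exponent $\psi$ obtained here is small and is only a lower bound, whereas the renormalization group estimate in [6] is about $0.71$. Also, we have not proved that $z=\infty$ at $\Gamma_c(p)$ for a fixed $p>p_c$.

The cut inequality does restrict the second question for every $p>p_c$. There are $|x-y|$ disjoint cuts between $x$ and $y$. Summing (5) over them and using homogeneity gives

$$\chi_{xy}(\Gamma')\le(\Gamma/\Gamma')^{|x-y|}\chi_{xy}(\Gamma)\qquad(\Gamma'>\Gamma).$$

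Suppose that $E\chi_{local}^s<\infty$ at $\Gamma_c(p)$ for some $s\in(0,1]$. By (2), $G_{xy}(0)\le\min(1,\Gamma\chi_{xy})$. Hence

$$E\,G_{xy}(0)\le C(\Gamma_c/\Gamma)^{s|x-y|}\qquad(\Gamma_c<\Gamma\le5),$$

with $C$ depending on $p$ and $s$. The exponent of the mean correlation length would then satisfy $\nu\le1$. Thus any value $\nu>1$, such as the estimate $1.10(4)$ of [8], forces every positive moment of the local susceptibility to diverge at the field-driven transition.
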